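\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, esint}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\bR}{\mathbb{R}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[A Morrey--Nirenberg theorem in all dimensions]
{A Morrey--Nirenberg theorem in all dimensions: gradient regularity with coefficients controlled only along level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35B65, 35J15; Secondary 35B45, 35J92}

\begin{abstract}
We study uniformly elliptic equations in non-divergence form with measurable coefficients in dimension $d\ge3$.
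We show that a solution $u$ is of class $C^{1,\alpha}$, across its critical set, provided that the restriction of the coefficient matrix to the tangent spaces of the level sets of $u$ is conformal to a constant metric, up to an error that is small in the mean.
The remaining entries of the matrix may be arbitrary measurable functions.
In the plane the hypothesis is empty and the statement is the theorem of Morrey and Nirenberg, while in higher dimensions an example of Safonov shows that it cannot be dropped.
We also prove a version for viscosity solutions.
It gives $C^{1,\alpha}$ estimates for the normalized $p(x)$-Laplace equation with no regularity assumption on the exponent.
\end{abstract}

\maketitle

\section{Introduction and main results}
Let $\Omega\subset\bR^d$ be a domain, $d\ge3$, and let
\[
\mathrm{L}u=a^{ij}D_{ij}u+b^iD_iu+cu=\tr(\mathbf A D^2u)+\vec b\cdot Du+cu .
\]
The matrix $\mathbf A=(a^{ij})$ is symmetric and measurable, and for some $\lambda\in(0,1)$,
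\begin{equation}\label{ellip}
\lambda\abs{\xi}^2\le \mathbf A\xi\cdot\xi\le\lambda^{-1}\abs{\xi}^2\quad\text{for all }\xi\in\bR^d .
\end{equation}
We write $(g)_E=\fint_E g$ and $B_r=B_r(0)$.

The regularity of solutions is usually measured against the mean oscillation
\[
\omega_{\mathbf A}(r):=\sup_{B_r(x)\subset\Omega}\fint_{B_r(x)}\abs{\mathbf A-(\mathbf A)_{B_r(x)}} .
\]
With suitable data, solutions are $C^{1,\alpha}$ if $\omega_{\mathbf A}$ is small \cite{Caf89}, and $C^2$ if it satisfies the Dini condition \cite{DK17}.
A given solution, however, need not feel all of this oscillation.
Choi, Dong, and Kim \cite{CDK25}, refining a theorem of Teixeira \cite{Tei14} in the linear case, showed that a solution gains one derivative at the points where its gradient (in divergence form) or its Hessian (in non-divergence form) vanishes.
This leads to the question of which part of $\mathbf A$ has to be regular at all.
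In divergence form the equation involves only the column $\mathbf A Du$, so the block of $\mathbf A$ tangent to the level sets of $u$ is irrelevant.

This article shows that for the continuity of the gradient in non-divergence form the roles are reversed.
Only the tangential block has to be controlled, and only up to a scalar factor.
For a positive definite symmetric matrix $\mathbf G$ and a vector $p\neq0$, let
\[
\dev_{\mathbf G}(\mathbf A,p):=\inf_{\mu\ge0}\,\sup\bigl\{\abs{\mathbf A\xi\cdot\xi-\mu\,\mathbf G\xi\cdot\xi}:\ \abs{\xi}=1,\ \mathbf G\xi\cdot p=0\bigr\},
\]
and put $\dev_{\mathbf G}(\mathbf A,0)=0$.
We define the \emph{tangential mean oscillation} of $\mathbf A$ along $u$ by
\[
\omega^{\rm tan}_{\mathbf A,u}(r):=\sup_{B_r(x)\subset\Omega}\ \inf_{\mathbf G}\fint_{B_r(x)}\dev_{\mathbf G}\bigl(\mathbf A(y),Du(y)\bigr)\,dy ,
\]
where $\mathbf G$ ranges over the constant symmetric matrices satisfying \eqref{ellip}.
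Clearly $\omega^{\rm tan}_{\mathbf A,u}\le\omega_{\mathbf A}$.

In the plane the level sets are curves, and $\omega^{\rm tan}_{\mathbf A,u}$ vanishes for every $\mathbf A$ and every $u$.
There, Morrey \cite{Mor38} and Nirenberg \cite{Nir53} proved $C^{1,\alpha}$ estimates for arbitrary measurable coefficients.
Safonov \cite{Saf87} showed that for $d\ge3$ even the Lipschitz estimate fails in this generality.
Positive results for discontinuous coefficients in higher dimensions include those for matrices close to a multiple of the identity \cite{Cor56}, for small mean oscillation \cite{Caf89}, and for coefficients that are measurable in one or two fixed variables \cite{KK07, DKr10}.
In our setting the direction in which the matrix is uncontrolled is chosen by the solution.
It has no a priori modulus of continuity, and it is undefined on the critical set, whose size is unknown.
(Recent bounds for critical sets, such as those of \cite{JW26} in divergence form, assume Dini coefficients and a doubling condition.)

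\smallskip
Our first result is the following.

\begin{theorem}\label{thm1}
There are constants $\delta,\alpha_0\in(0,1)$, depending only on $d$ and $\lambda$, with the following property.
Let $\mathbf A$ satisfy \eqref{ellip}, let $\vec b,c,f\in L^q(\Omega)$ for some $q>d$, and let $u\in W^{2,d}_{\rm loc}(\Omega)$ solve $\mathrm Lu=f$ in $\Omega$.
Suppose that for some $r_0\in(0,1]$,
\begin{equation}\label{hyp}
\omega^{\rm tan}_{\mathbf A,u}(r)\le\delta\quad\text{for all }0<r\le r_0 .
\end{equation}
Then $u\in C^{1,\alpha}_{\rm loc}(\Omega)$ with $\alpha=\min\{\alpha_0,1-d/q\}$.
Moreover, if $B_{2r}(x^o)\Subset\Omega$ and $2r\le r_0$, then
\[
r\norm{Du}_{L^\infty(B_r(x^o))}+r^{1+\alpha}[Du]_{\alpha;B_r(x^o)}
\le C\left(\norm{u}_{L^\infty(B_{2r}(x^o))}+r^{2-d/q}\norm{f}_{L^q(B_{2r}(x^o))}\right),
\]
where $C$ depends only on $d$, $\lambda$, $q$, $\norm{\vec b}_{L^q}$, and $\norm{c}_{L^q}$.
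\end{theorem}

We make some comments on Theorem \ref{thm1}.
First, condition \eqref{hyp} holds, for some $r_0$, for every uniformly elliptic matrix of the form
\[
\mathbf A=\mu\,\mathbf G+\mathbf GDu\otimes\vec c+\vec c\otimes\mathbf GDu,
\]
where $\mathbf G(x)$ is uniformly elliptic and has vanishing mean oscillation.
The scalar $\mu(x)$ and the vector $\vec c(x)$ need only be measurable.
For $d=3$, this leaves four of the six entries of $\mathbf A$ free.

Second, the hypotheses and the conclusion are sharp in the following respects:
\begin{itemize}
\item
By \cite{Saf87}, condition \eqref{hyp} cannot be omitted.
\item
The class $W^{2,d}_{\rm loc}$ cannot be replaced by $W^{2,m}_{\rm loc}$ with $m<d$.
For $0<s<1$, the function $u=\abs{x}^s$ solves $\tr(\mathbf AD^2u)=0$ with $\mathbf A=\mathbf I+\bigl(\frac{d-1}{1-s}-1\bigr)\frac{x\otimes x}{\abs{x}^2}$.
Here $\omega^{\rm tan}_{\mathbf A,u}\equiv0$, and $u\in W^{2,m}_{\rm loc}$ for $m<d/(2-s)$.
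\item
In contrast with \cite{CDK25}, second derivatives need not exist at critical points.
Planar $p$-harmonic functions with $p>2$ are counterexamples \cite{IM89}.
\end{itemize}

\medskip
Strong solutions need not exist when the coefficients are discontinuous, so it is useful to have the estimate for viscosity solutions as well.
For a unit vector $e$, let $\mathfrak A_\lambda(e)$ be the set of symmetric matrices $\mathbf A$ that satisfy \eqref{ellip} and
\[
\mathbf A\xi\cdot\xi=\abs{\xi}^2\quad\text{for all }\xi\perp e .
\]
For $p\ne0$ and a symmetric matrix $\mathbf M$, define
\[
\mathcal M^-_\lambda(p,\mathbf M)=\min_{\mathbf A\in\mathfrak A_\lambda(p/\abs{p})}\tr(\mathbf A\mathbf M),\qquad
\mathcal M^+_\lambda(p,\mathbf M)=\max_{\mathbf A\in\mathfrak A_\lambda(p/\abs{p})}\tr(\mathbf A\mathbf M).
\]

\begin{theorem}\label{thm2}
Let $F\ge0$ be a constant, and let $u\in C(B_1)$ be bounded and satisfy
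\begin{equation}\label{visc}
\mathcal M^-_\lambda(Du,D^2u)\le F,\qquad \mathcal M^+_\lambda(Du,D^2u)\ge-F\quad\text{in }B_1
\end{equation}
in the viscosity sense, where only test functions with nonzero gradient at the contact point are used.
Then $u\in C^{1,\alpha_*}_{\rm loc}(B_1)$, and for every affine function $l$,
\begin{equation}\label{est}
\norm{u-l}_{C^{1,\alpha_*}(B_{1/2})}\le C\left(\norm{u-l}_{L^\infty(B_1)}+F\right).
\end{equation}
The constants $\alpha_*\in(0,1)$ and $C$ depend only on $d$ and $\lambda$.
\end{theorem}

Theorem \ref{thm2} applies in particular to the normalized $p(x)$-Laplace equation
\begin{equation}\label{px}
\Delta u+(p(x)-2)\,\frac{D^2u\,Du\cdot Du}{\abs{Du}^2}=f,\qquad 1<p_-\le p(x)\le p_+<\infty,
\end{equation}
with bounded $f$.
Every viscosity solution of \eqref{px} satisfies \eqref{visc} with $F=\sup\abs f$ and $\lambda=\lambda(p_-,p_+)$.
It is therefore $C^{1,\alpha}$, with $\alpha$ and the estimate depending only on $d$ and $p_\pm$.
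The exponent may be discontinuous, and it may also depend on $u$ and $Du$.

For constant $p$, gradient estimates for \eqref{px} and its parabolic version are proved in \cite{APR17, JS17}.
Siltakoski \cite{Sil22} obtained $C^{1,\alpha}$ regularity for Lipschitz $p(x)$.
For the associated tug-of-war games, H\"older estimates are known with measurable $p(x)$ \cite{AHP17}, and Lipschitz estimates with H\"older continuous $p(x)$ \cite{ALPR20}.
We are not aware of an earlier interior gradient estimate for $d\geq 3$ and general measurable $p(x)$.
Our exponents come from the De Giorgi--Nash theorem and are not explicit.
In particular, we make no claim about the optimal exponent for constant $p$, for which see \cite{MWZ26}.

\smallskip
The proof rests on the field $T=\abs{Du}^\gamma Du$, where $\gamma$ is large.
When the tangential block is the identity, the null Lagrangian $\tr((DT)^2)-(\dv T)^2$ controls $\abs{DT}^2$, a function of $\abs T$ satisfies a scalar equation in \emph{divergence} form, and $D\abs T$ controls both the divergence and the curl of $T$.
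None of these facts requires differentiating $\mathbf A$.

Several of the ingredients have well-known predecessors.
Splitting off terms $Du\otimes\vec c$ from the coefficients goes back to Serrin's gradient bounds for smooth quasilinear equations; see \cite{Ser71} and \cite[Chapter 15]{GT}.
Weighted Hessian inequalities for the $p$-Laplacian appear in \cite{DPZZ20, Sar22}.
The alternative between a degenerate and a nondegenerate regime is that of Ural'tseva \cite{Ura68} and Uhlenbeck \cite{Uhl77}.
The use of Green's function to select a scale is in the spirit of \cite{HW75}, and the final perturbation argument follows \cite{Caf89}.

Section \ref{sec2} proves Theorem \ref{thm1} in a simple case, which contains the main ideas.
Section \ref{sec3} deduces Theorem \ref{thm2} from it by approximation.
The general case of Theorem \ref{thm1} is treated in Section \ref{sec4}.

\section{Proof of Theorem \ref{thm1}: Simple case}\label{sec2}
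Here we assume that the tangential block is exactly the identity, that $\vec b=0$ and $c=0$, and that $u$ is a classical solution.
All constants in this section depend only on $d$ and $\lambda$.

\begin{lemma}\label{main}
Let $u\in C^2(\overline B_1)$ satisfy $\tr(\mathbf AD^2u)=f$ a.e.\ in $B_1$, where $\abs f\le F$.
Assume one of the following:
\begin{itemize}
\item[(a)] $\mathbf A(x)\in\mathfrak A_\lambda(Du(x)/\abs{Du(x)})$ for a.e.\ $x$ with $Du(x)\ne0$;
\item[(b)] $\mathbf A(x)\in\mathfrak A_\lambda(e_0)$ for a.e.\ $x$, where $e_0$ is a fixed unit vector.
\end{itemize}
Then \eqref{est} holds for every affine function $l$.
\end{lemma}

We assume (a) until the last paragraph of the section.

\subsection*{The field $T$}
Set $\gamma=20\lambda^{-3}$ and
\[
w=\abs{Du},\qquad T=w^\gamma Du,\qquad W=\abs T,\qquad k=w^\gamma f .
\]
Both $T$ and $W$ are $C^1$, and $DT$, $DW$, and $k$ vanish on $\{Du=0\}$.
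On $\{Du\ne0\}$ let $e=Du/w$, so that $Dw=D^2u\,e$.
The form $\mathbf I-\mathbf A$ vanishes on $e^\perp$.
Hence $\mathbf A=\mathbf I-\frac12(e\otimes\beta+\beta\otimes e)$ for a measurable vector $\beta$ with $\abs\beta\le3/\lambda$, and the equation reads
\begin{equation}\label{eq}
\Delta u=\beta\cdot Dw+f .
\end{equation}
Define a (nonsymmetric) matrix $\mathbf B$ by $\mathbf B\xi=\xi-(\beta\cdot\xi)e$.
On $\{Du=0\}$, put $e=\beta=0$ and $\mathbf B=\mathbf I$.
Then $\mathbf B$ is bounded and $\mathbf B\xi\cdot\xi\ge\lambda\abs\xi^2$, since $\mathbf B\xi\cdot\xi=\mathbf A\xi\cdot\xi$ where $Du\ne0$.

With the convention $(DT)_{ij}=D_jT^i$, we have
\[
DT=w^\gamma(D^2u+\gamma\,e\otimes Dw),\qquad DW=(\gamma+1)w^\gamma Dw .
\]
Together with \eqref{eq}, this gives
\begin{equation}\label{divcurl}
\abs{\dv T}+\abs{DT-(DT)^{\mathsf T}}\le C(\abs{DW}+\abs k).
\end{equation}
By \eqref{eq}, we also have $Dw-(\Delta u)e=\mathbf BDw-fe$.
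Therefore
\begin{equation}\label{flux}
(DT)T-(\dv T)T=w^{2\gamma+1}\bigl(Dw-(\Delta u)e\bigr)=W\Bigl(\frac{\mathbf BDW}{\gamma+1}-ke\Bigr),
\end{equation}
and the quantity $J:=\tr((DT)^2)-(\dv T)^2$ satisfies
\[
J=w^{2\gamma}\Bigl\{\abs{D^2u}^2-(\Delta u)^2+2\gamma\,(\mathbf BDw-fe)\cdot Dw\Bigr\}.
\]
Consequently,
\begin{multline*}
(\gamma+1)J-\mathbf BDW\cdot DW\\
=(\gamma+1)w^{2\gamma}\Bigl\{\abs{D^2u}^2-(\Delta u)^2+(\gamma-1)\,\mathbf BDw\cdot Dw-2\gamma f\,e\cdot Dw\Bigr\}.
\end{multline*}
Now $(\Delta u)^2\le18\lambda^{-2}\abs{Dw}^2+2f^2$ and $2\gamma\abs f\abs{Dw}\le\abs{Dw}^2+\gamma^2f^2$, while $(\gamma-1)\lambda\ge18\lambda^{-2}+1$.
Since $\abs{DT}\le(\gamma+1)w^\gamma\abs{D^2u}$, we obtain
\begin{equation}\label{coer}
(\gamma+1)J\ge(\gamma+1)J-\mathbf BDW\cdot DW\ge c\abs{DT}^2-Ck^2 .
\end{equation}

For every $Z\in W^{1,2}_0(B_1;\bR^d)$ we have $\int\tr(DT\,DZ)=\int\dv T\,\dv Z$; this is clear for smooth fields and follows in general by approximation.
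Taking $Z=\psi(T-\xi)$, with $\xi\in\bR^d$ and $\psi\in W^{1,2}_0(B_1)$, gives
\begin{equation}\label{null}
\int\psi J+\int D\psi\cdot\bigl\{DT\,(T-\xi)-(\dv T)(T-\xi)\bigr\}=0 .
\end{equation}

Let $Y=(1+W^2)^{1/2}$, so that $DY=(W/Y)DW$.
In \eqref{null}, take $\xi=0$ and replace $\psi$ by $(\gamma+1)\psi/Y$.
By \eqref{flux}, we obtain the scalar equation
\begin{equation}\label{scalar}
\int\mathbf BDY\cdot D\psi=\int\vec k\cdot D\psi-\int\nu\psi\quad\text{for all }\psi\in W^{1,2}_0(B_1),
\end{equation}
where
\[
\vec k=(\gamma+1)\frac WY\,ke,\qquad \nu=\frac1Y\Bigl\{(\gamma+1)J-\mathbf BDY\cdot DY+\vec k\cdot DY\Bigr\}.
\]
Since $\mathbf BDY\cdot DY\le\mathbf BDW\cdot DW$ and $Y\ge1$, it follows from \eqref{coer} that
\begin{equation}\label{nu}
\abs{\vec k}\le C\abs k,\qquad \abs\nu\le C(\abs{DT}^2+k^2),\qquad \nu\ge c\,\frac{\abs{DT}^2}{Y}-Ck^2 .
\end{equation}

We shall measure the oscillation of $T$ by the excess
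\[
\varphi(r):=\fint_{B_r}\abs{T-(T)_{B_r}} .
\]
The following rescaling will be used repeatedly.
If $B_R(x^o)\subset B_1$ and $M>0$, then $u(x^o+Rx)/(RM^{1/(\gamma+1)})$ again satisfies (a), with
\begin{equation}\label{scale}
T\ \text{ replaced by }\ T(x^o+Rx)/M\quad\text{and}\quad F\ \text{ replaced by }\ RF\,M^{-1/(\gamma+1)} .
\end{equation}

\subsection*{Energy estimate}
\begin{lemma}\label{energy}
Suppose that $\abs\xi\le1$, $F\le1$, and $\varepsilon:=\fint_{B_1}\abs{T-\xi}\le1$. Then
\[
\norm{T-\xi}_{W^{1,2}(B_{7/8})}\le C(\varepsilon+F),\qquad \norm{k}_{L^2(B_{7/8})}\le CF .
\]
\end{lemma}

\begin{proof}
Let $V=T-\xi$, and note that $\abs k\le F(1+W)\le F(2+\abs V)$.
Choose $\eta\in C^\infty_c(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{7/8}$, and put $X=\norm{D(\eta^dV)}_{L^2}$.
Using \eqref{null} with $\psi=\eta^{2d}$, together with \eqref{coer} and Young's inequality, we get
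\[
X\le C\norm{\eta^{d-1}V}_{L^2}+CF .
\]
Let $s=2(d-1)/(d-2)$, which is less than the Sobolev exponent $2d/(d-2)$.
By the H\"older and Sobolev inequalities,
\[
\norm{\eta^{d-1}V}_{L^2}\le\norm{\eta^dV}_{L^s}^{1-1/d}\norm{V}_{L^1(B_1)}^{1/d}\le CX^{1-1/d}\varepsilon^{1/d}.
\]
Thus $X\le C(\varepsilon+F)$, and both estimates follow.
\end{proof}

\subsection*{Decay away from the critical set}
In this subsection the mean of $T$ is large compared with the excess.
We do not need to know that $T$ has no zeros.

\begin{lemma}\label{onestep}
There is $\sigma\in(0,1)$ such that the following holds.
If $\abs{(T)_{B_1}}=1$, $\varphi(1)\le1$, and $F\le1$, then with $E=\varphi(1)+F$ we have
\[
\varphi(\rho)\le C\rho^\sigma E+C\rho^{1-d}(E^{3/2}+F)\quad\text{for }0<\rho\le\tfrac18 .
\]
\end{lemma}

\begin{proof}
Let $B=B_{1/2}$. By Lemma \ref{energy} with $\xi=(T)_{B_1}$, and by \eqref{nu},
\[
\norm{DT}_{L^2(B)}\le CE,\qquad\norm{\vec k}_{L^2(B)}+\norm{k}_{L^2(B)}\le CF,\qquad\norm{\nu}_{L^1(B)}\le CE^2 .
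\]
We decompose $Y=h+v$, where $v\in W^{1,2}_0(B)$ and $\dv(\mathbf BDh)=0$ in $B$.
Then $\norm{Dh}_{L^2(B)}\le CE$.
The De Giorgi--Nash theorem and Caccioppoli's inequality provide $\sigma\in(0,1)$ such that
\begin{equation}\label{dgn}
\int_{B_r}\abs{Dh}\le Cr^{d-1+\sigma}E\quad\text{for }0<r\le\tfrac12 .
\end{equation}

We estimate $v$ by duality.
Given $\vec g$ with $\abs{\vec g}\le1$, let $\psi\in W^{1,2}_0(B)$ solve $\dv(\mathbf B^{\mathsf T}D\psi)=\dv\vec g$ in $B$.
Then $\norm\psi_{L^\infty}+\norm{D\psi}_{L^2}\le C$; see \cite[Theorem 8.16]{GT}.
By \eqref{scalar},
\[
\int_B\vec g\cdot Dv=\int_B\mathbf BDY\cdot D\psi=\int_B(\vec k\cdot D\psi-\nu\psi)\le C(F+E^2).
\]
Hence $\norm{Dv}_{L^1(B)}\le C(F+E^2)$.

On $\{W\ge\frac12\}$ we have $\abs{DW}\le\sqrt5\,\abs{DY}$.
On $\{W<\frac12\}$ we have $\abs{T-(T)_{B_1}}>\frac12$.
The latter set therefore has measure at most $CE$, and the integral of $\abs{DW}$ over its intersection with $B$ is at most $CE^{3/2}$.
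Now let
\[
\mathbf H=DT-(DT)^{\mathsf T}+(\dv T)\mathbf I,\quad\text{so that}\quad\Delta T^i=D_j\mathbf H_{ij}.
\]
Combining \eqref{divcurl}, \eqref{dgn}, and the last two estimates, we find
\begin{equation}\label{morrey}
\int_{B_r}\abs{\mathbf H}\le Cr^{d-1+\sigma}E+C(E^{3/2}+F)\quad\text{for }0<r\le\tfrac12 .
\end{equation}

Let $\Phi$ be the fundamental solution of the Laplacian, and set
\[
T_1^i(x)=\int_BD_j\Phi(x-y)\,\mathbf H_{ij}(y)\,dy .
\]
The field $T-(T)_{B_1}-T_1$ is harmonic in $B$, and its $L^1(B)$ norm is at most $CE$.
Its oscillation on $B_\rho$ is thus at most $C\rho E$.
Splitting the integral that defines $T_1$ at $\abs y=2\rho$, we get
\[
\fint_{B_\rho}\abs{T_1-(T_1)_{B_\rho}}\le C\rho^{1-d}\int_{B_{2\rho}}\abs{\mathbf H}+C\rho\int_{B\setminus B_{2\rho}}\frac{\abs{\mathbf H(y)}}{\abs y^d}\,dy .
\]
The lemma follows by applying \eqref{morrey} on dyadic annuli.
\end{proof}

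\begin{lemma}\label{nondeg}
There are $\varepsilon_1,\alpha_1\in(0,1)$ such that if $\abs{(T)_{B_1}}=1$ and $\varphi(1)+F\le\varepsilon_1$, then
\[
\varphi(r)\le Cr^{\alpha_1}(\varphi(1)+F)\quad\text{for }0<r\le1 .
\]
\end{lemma}

\begin{proof}
Let $\alpha_1=\sigma/2$.
In Lemma \ref{onestep}, fix first a small $\rho=\kappa\le\frac18$ and then a small $\varepsilon_0$, so that
\begin{equation}\label{contract}
\varphi(\kappa)\le\tfrac12\kappa^{\alpha_1}\varphi(1)+C_1F\quad\text{whenever }\ \abs{(T)_{B_1}}=1\ \text{ and }\ \varphi(1),F\le\varepsilon_0 .
\end{equation}
Put $E'=\varphi(1)+4C_1\kappa^{-1}F$ and $m_j=\abs{(T)_{B_{\kappa^j}}}$.
We claim that if $\varepsilon_1$ is small, then
\[
\varphi(\kappa^j)\le\kappa^{j\alpha_1}E'\quad\text{and}\quad\tfrac12\le m_j\le2\quad\text{for all }j\ge0 .
\]
Suppose this holds up to $j$.
After the rescaling \eqref{scale} with $R=\kappa^j$ and $M=m_j$, the excess is at most $2E'\le\varepsilon_0$, and the right-hand side is at most $2F\le\varepsilon_0$.
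Thus \eqref{contract} yields
\[
\varphi(\kappa^{j+1})\le\tfrac12\kappa^{\alpha_1}\varphi(\kappa^j)+2C_1\kappa^jF\le\kappa^{(j+1)\alpha_1}E' .
\]
Moreover,
\[
\abs{m_{j+1}-1}\le\kappa^{-d}\sum_{i=0}^j\varphi(\kappa^i)\le\frac{\kappa^{-d}E'}{1-\kappa^{\alpha_1}}\le\frac12 .
\]
This proves the claim. The estimate for intermediate radii follows.
\end{proof}

\subsection*{A scale with small excess}
Near the critical set we use the sign of $\nu$ in \eqref{nu}.

\begin{lemma}\label{select}
For every $\varepsilon>0$ there are $\rho_1,F_1\in(0,1)$, depending only on $d$, $\lambda$, and $\varepsilon$, with the following property.
If $\fint_{B_1}\abs T\le1$ and $F\le F_1$, then for some $r\in[\rho_1,\frac18]$,
\[
\varphi(r)\le\varepsilon\quad\text{and}\quad\fint_{B_r}\abs T\le C .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{energy} with $\xi=0$, we have $\norm Y_{W^{1,2}(B_{7/8})}\le C$ and $\norm k_{L^2(B_{7/8})}\le CF$.
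For $0<\rho\le\frac18$, let $\Gamma\in W^{1,2}_0(B_1)$ be the solution of
\[
\int\mathbf BD\psi\cdot D\Gamma=\fint_{B_\rho}\psi\quad\text{for all }\psi\in W^{1,2}_0(B_1).
\]
This is the average, over poles $y\in B_\rho$, of the Green's function $G(\cdot,y)$ of $-\dv(\mathbf B^{\mathsf T}D\,\cdot)$ in $B_1$.
By \cite[Theorem 1.1]{GW82}, which allows nonsymmetric coefficients, we have $0\le G(x,y)\le C\abs{x-y}^{2-d}$, and $G(x,y)\ge c\abs{x-y}^{2-d}$ when $\abs{x-y}\le\frac12(1-\abs y)$.
It follows that
\[
0\le\Gamma\le C(\abs x+\rho)^{2-d}\ \text{ in }B_1,\qquad\Gamma\ge c(\abs x+\rho)^{2-d}\ \text{ in }B_{1/4}.
\]
The energy and Caccioppoli inequalities then give
\[
\norm{D\Gamma}_{L^2(B_1)}^2\le C\rho^{2-d},\qquad\norm{D\Gamma}_{L^2(B_{3/4}\setminus B_{1/2})}\le C .
\]

Choose $\eta\in C^\infty_c(B_{3/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$.
Test \eqref{scalar} with $\eta\Gamma$, and the equation for $\Gamma$ with $\eta Y$. This gives
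\[
\fint_{B_\rho}Y+\int\nu\,\eta\Gamma=\int\vec k\cdot D(\eta\Gamma)+\int\bigl(Y\,\mathbf BD\eta\cdot D\Gamma-\Gamma\,\mathbf BDY\cdot D\eta\bigr).
\]
The last integral is bounded independently of $\rho$.
In view of \eqref{nu}, we obtain
\begin{equation}\label{green}
\fint_{B_\rho}Y+\int_{B_{1/4}}(\abs x+\rho)^{2-d}\,\frac{\abs{DT}^2}{Y}\,dx\le C+C\rho^{2-d}F .
\end{equation}

Let $N$ be a positive integer, $r_j=8^{-j}$, $\rho_1=r_N$, and $F_1=\rho_1^{d-2}$.
Then the right-hand side of \eqref{green} is at most $C$ for all $\rho\in[\rho_1,\frac18]$.
Since $d\ge3$, we have
\[
\sum_{j=1}^Nr_j^{2-d}\,1_{B_{r_j}}(x)\le C(\abs x+\rho_1)^{2-d}.
\]
Hence \eqref{green} with $\rho=\rho_1$ shows that for some $r\in\{r_1,\dots,r_N\}$,
\[
r^2\fint_{B_r}\frac{\abs{DT}^2}{Y}\le\frac CN .
\]
On the other hand, \eqref{green} with $\rho=r$ gives $\fint_{B_r}\abs T\le\fint_{B_r}Y\le C$.
By the Poincar\'e and Cauchy--Schwarz inequalities,
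\[
\varphi(r)\le Cr\fint_{B_r}\abs{DT}\le C\left(r^2\fint_{B_r}\frac{\abs{DT}^2}{Y}\right)^{1/2}\left(\fint_{B_r}Y\right)^{1/2}\le\frac{C}{\sqrt N}.
\]
It remains to choose $N$ large.
\end{proof}

\subsection*{Conclusion}
We fix $\rho_1$ and $F_1$ by applying Lemma \ref{select} with $\varepsilon=\varepsilon_1/8$.
We may assume that $F_1\le\varepsilon_1/8$. Set
\[
M_0=\fint_{B_1}\abs T+(F/F_1)^{\gamma+1},\qquad M_i=2^{-i}M_0,\qquad R_0=1 .
\]
The case $M_0=0$ is trivial.
Suppose that a radius $R_i\ge\rho_1^i$ has been found such that
\begin{equation}\label{inv}
\fint_{B_{R_i}}\abs T\le M_i,\qquad R_iF\le F_1M_i^{1/(\gamma+1)} .
\end{equation}
This is true for $i=0$.
By \eqref{scale} and Lemma \ref{select}, there is $R_{i+1}\in[\rho_1R_i,R_i/8]$ with $\varphi(R_{i+1})\le\varepsilon_1M_i/8$ and $m:=\abs{(T)_{B_{R_{i+1}}}}\le CM_i$.
There are two possibilities.

If $m\le M_i/4$, then \eqref{inv} holds for $i+1$, and we continue.
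If $m>M_i/4$, we rescale with $R=R_{i+1}$ and $M=m$.
The rescaled excess and the rescaled right-hand side are both at most $\varepsilon_1/2$.
Lemma \ref{nondeg} then gives
\[
\varphi(r)\le CM_i\,(r/R_{i+1})^{\alpha_1}\quad\text{for }0<r\le R_{i+1},
\]
and we stop.

For each index $i$ that is reached, \eqref{inv} implies $\varphi(r)\le CM_i$ for $R_{i+1}\le r\le R_i$.
Let $\alpha_2=\min\{\alpha_1,\log2/\log(1/\rho_1)\}$, so that $M_i\le M_0R_i^{\alpha_2}$.
Whether or not the process stops, we conclude that
\[
\varphi(r)\le CM_0\,r^{\alpha_2}\quad\text{for }0<r\le1 .
\]
We apply this in every ball $B_{1/2}(x)$ with $x\in B_{1/2}$.
By Campanato's theorem,
\[
[T]_{\alpha_2;B_{1/2}}\le C\bigl(\norm{Du}_{L^\infty(B_1)}+F\bigr)^{\gamma+1}.
\]
The inverse of the map $p\mapsto\abs p^\gamma p$ is H\"older continuous with exponent $1/(\gamma+1)$.
With $\alpha_*=\alpha_2/(\gamma+1)$, we therefore have
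\begin{equation}\label{first}
[Du]_{\alpha_*;B_{1/2}}\le C\bigl(\norm{Du}_{L^\infty(B_1)}+F\bigr).
\end{equation}

Next, we show that for every $p\in\bR^d$,
\begin{equation}\label{second}
[Du]_{\alpha_*;B_{1/2}}\le CE,\quad\text{where }\ E:=\norm{Du-p}_{L^\infty(B_1)}+F .
\end{equation}
Let $C_*$ be a large constant.
If $\abs p\le C_*E$, then \eqref{second} follows from \eqref{first}.
Otherwise, divide $u$ by $\abs p$, so that $\abs p=1$ and $E<1/C_*$.
Then $\abs{T-p}\le CE$ in $B_1$.
If $C_*$ is large enough, Lemma \ref{nondeg} applies after rescaling in every ball $B_{1/2}(x)$ with $x\in B_{1/2}$, and it gives $[T]_{\alpha_1;B_{1/2}}\le CE$.
Since $Du$ is a smooth function of $T$ near $p$, we obtain \eqref{second}.

Finally, take $p=Dl$ and apply \eqref{second} in all balls contained in $B_1$.
In terms of the interior seminorms of \cite[Section 6.1]{GT}, the result is
\[
[u-l]^*_{1,\alpha_*;B_1}\le C\bigl([u-l]^*_{1;B_1}+F\bigr).
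\]
The interpolation inequality \cite[Lemma 6.32]{GT} now yields \eqref{est} in case (a).

In case (b), consider $u_R=u+R\,e_0\cdot x$ for large $R$.
The direction $e_R$ of $Du_R$ satisfies $\abs{e_R-e_0}=O(1/R)$ uniformly in $B_1$.
Conjugating $\mathbf A(x)$ by the rotation that takes $e_0$ to $e_R(x)$ in the plane they span, we obtain $\mathbf A_R(x)\in\mathfrak A_\lambda(e_R(x))$ with $\abs{\mathbf A_R-\mathbf A}=O(1/R)$.
As $D^2u$ is bounded, $\abs{\tr(\mathbf A_RD^2u_R)}\le F+O(1/R)$.
We apply case (a) to $u_R$ and $l+R\,e_0\cdot x$, and let $R\to\infty$.
This completes the proof of Lemma \ref{main}.
\qed

\section{Proof of Theorem \ref{thm2}}\label{sec3}
We approximate $u$ uniformly by smooth functions to which Lemma \ref{main} applies.
At the same time we prove the following variant, which is needed in Section \ref{sec4}.

\begin{lemma}\label{fixed}
Theorem \ref{thm2} remains true if $\mathcal M^\pm_\lambda(Du,D^2u)$ in \eqref{visc} is replaced by $\mathcal M^\pm_\lambda(e_0,D^2u)$, where $e_0$ is a fixed unit vector and all test functions are admitted.
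\end{lemma}

After shrinking the ball slightly, we may assume that $u\in C(\overline B_1)$.
We extend $u$ to a continuous function on the torus $\mathbb T=\bR^d/(4\mathbb Z)^d$.

\subsection*{A smooth extremal operator}
A symmetric matrix that agrees with the identity as a form on $e^\perp$ can be written as
\[
\mathbf A=\mathbf I+(K-1)\,e\otimes e+e\otimes z+z\otimes e,\qquad K\in\bR,\quad z\perp e .
\]
If $\mathbf A\in\mathfrak A_\lambda(e)$, then $K\le1/\lambda$ and $K-\abs z^2=\mathbf A(e-z)\cdot(e-z)\ge\lambda$.
Hence $(K,z)$ belongs to the set
\[
\abs z^2\le(K-\lambda/2)(1-\lambda^3K/2).
\]
This is an ellipsoid $(K-K_0)^2/a_1^2+\abs z^2/a_2^2\le1$, with $K_0$, $a_1$, $a_2$ depending only on $\lambda$.
Let $\mathfrak E(e)$ be the corresponding convex set of matrices.
On the ellipsoid, $K\le2\lambda^{-3}$ and $K-\abs z^2\ge\lambda/2$. Thus, for some $\lambda'=\lambda'(\lambda)>0$,
\[
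\mathbf I\in\mathfrak A_\lambda(e)\subset\mathfrak E(e)\subset\mathfrak A_{\lambda'}(e).
\]
For $\tau\ge0$, define
\[
N_\tau(e,\mathbf M)=\Bigl\{\tau^2+a_1^2(\mathbf Me\cdot e)^2+4a_2^2\,\abs{\mathbf Me-(\mathbf Me\cdot e)e}^2\Bigr\}^{1/2}.
\]
This function is convex in $\mathbf M$, it is smooth if $\tau>0$, and
\begin{equation}\label{support}
\min_{\mathbf A\in\mathfrak E(e)}\tr(\mathbf A\mathbf M)=\tr\mathbf M+(K_0-1)\,\mathbf Me\cdot e-N_0(e,\mathbf M).
\end{equation}

\subsection*{The approximating equation}
Fix $\tau\in(0,1)$, and let $L>1$ and $\sigma>0$ be parameters to be chosen later.
We select smooth functions as follows:
\begin{itemize}
\item $\tilde u$ on $\mathbb T$, with $\abs{\tilde u-u}\le\tau$;
\item $\chi:\mathbb T\to[0,1]$, with $\chi=0$ on $B_{3/4}$ and $\chi=1$ outside $B_{7/8}$;
\item $\Theta:\bR\to[-1,1]$, odd and nondecreasing, with $\Theta=1$ on $[\tau,\infty)$;
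\item $\zeta:\bR^d\to[0,1]$, with $\zeta(p)=0$ for $\abs p\le\sigma/2$ and $\zeta(p)=1$ for $\abs p\ge\sigma$.
\end{itemize}
For $t\in[0,1]$, consider on $\mathbb T$ the equation
\begin{multline}\label{pen}
\Delta v+t\,\zeta(Dv)\Bigl\{(K_0-1)D^2v\,e\cdot e-\Theta(v-\tilde u)\,N_\tau(e,D^2v)\Bigr\}\\
=t(F+\tau)\,\Theta(v-\tilde u)+(\tau+L\chi)(v-\tilde u),
\end{multline}
where $e=Dv/\abs{Dv}$.
For Lemma \ref{fixed}, we take instead $\zeta\equiv1$ and $e=e_0$.

Let $\mathbf A_v(x)$ be the derivative of the left-hand side of \eqref{pen} with respect to $D^2v$.
It is a convex combination of $\mathbf I$ and a matrix in $\mathfrak E(e)$, and it equals $\mathbf I$ where $\zeta(Dv)=0$.
In particular, \eqref{pen} is uniformly elliptic.
Its left-hand side is equal to
\begin{equation}\label{lin}
\tr(\mathbf A_vD^2v)-t\,\zeta\,\Theta\,\frac{\tau^2}{N_\tau},\qquad\text{where }\ 0<\frac{\tau^2}{N_\tau}\le\tau .
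\end{equation}

We solve \eqref{pen} by the method of continuity.
For $t=0$ the equation is linear and solvable.
For every $t$, the linearized operator has zeroth-order coefficient at most $-\tau$, so it is invertible from $C^{2,s}(\mathbb T)$ to $C^s(\mathbb T)$ for $s\in(0,1)$.
It remains to bound solutions independently of $t$; the bounds may depend on all the parameters.

Evaluating \eqref{pen} and \eqref{lin} at the extrema of $v$ gives $\abs v\le\max\abs{\tilde u}$.
By \eqref{lin} and Lemma \ref{main}, with $\lambda'$ in place of $\lambda$, we then have a bound for $v$ in $C^{1,\alpha}(\mathbb T)$ for some $\alpha>0$.
Substituting $v$ and $Dv$ into \eqref{pen}, we obtain a uniformly elliptic equation $\mathcal F(x,D^2v)=0$ with two properties:
\begin{itemize}
\item for each $x$, the function $\mathcal F(x,\cdot)$ is either convex or concave;
\item $\abs{\mathcal F(x,\mathbf M)-\mathcal F(y,\mathbf M)}\le C\abs{x-y}^\alpha(1+\abs{\mathbf M})$.
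\end{itemize}
Solutions of such an equation satisfy an interior $C^{2,s}$ estimate for some $s>0$.
This follows from the Evans--Krylov theorem for the frozen operators and Caffarelli's perturbation theorem; see \cite[Theorems 6.6 and 8.1]{CC95}.
Hence \eqref{pen} has a classical solution $v$ for $t=1$.

\subsection*{Comparison of $v$ and $u$}
We claim that $L$ and $\sigma$ can be chosen so that $\abs{v-u}\le3\tau$.
By symmetry it suffices to rule out $\max(v-u)>3\tau$.
Assume this inequality, regard $u$ and $v$ as periodic functions on $\bR^d$, and let $(x,y)$ be a maximum point of
\[
v(x)-u(y)-\abs{x-y}^4/\varepsilon .
\]
Comparison with the pair $(x,x)$ shows that $\abs{x-y}^4\le2\varepsilon\max\abs u$.
We can therefore fix $\varepsilon$, independently of $v$, $L$, and $\sigma$, so that $\abs{x-y}<\frac18$ and $\abs{u(x)-u(y)}\le\tau$.
Since $v(x)-u(y)>3\tau$, we have $v(x)-\tilde u(x)>\tau$, and $\Theta=1$ at $x$.
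Thus the value $S$ of the two sides of \eqref{pen} at $x$ satisfies
\begin{equation}\label{lower}
S\ge F+\tau+L\tau\chi(x).
\end{equation}
On the other hand,
\[
\abs{Dv(x)}=4\abs{x-y}^3/\varepsilon,\qquad D^2v(x)\le(12\abs{x-y}^2/\varepsilon)\,\mathbf I .
\]
By \eqref{lin}, it follows that $S\le C_2\abs{x-y}^2/\varepsilon$, where $C_2=C_2(d,\lambda)$.

Choose $L>C_2/(\varepsilon\tau)$, and choose $\sigma$ so that $C_2\sigma^{2/3}\varepsilon^{-1/3}<\tau$.
Then \eqref{lower} forces $\chi(x)<1$ and $\abs{Dv(x)}>\sigma$.
After a translation by a period, we have $x\in B_{7/8}$ and $y\in B_1$.
The function $u-v(\cdot+x-y)$ has a local minimum at $y$, and the gradient of this test function at $y$ is $Dv(x)\ne0$.
Since $\zeta(Dv(x))=1$, we infer from \eqref{support} and \eqref{visc} that
\[
S\le\min_{\mathbf A\in\mathfrak E(e)}\tr(\mathbf AD^2v(x))\le\mathcal M^-_\lambda(e,D^2v(x))\le F .
\]
This contradicts \eqref{lower} and proves the claim.

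\subsection*{Conclusion}
In $B_{3/4}$ we have $\chi=0$ and $\abs{v-\tilde u}\le4\tau$.
Hence $\abs{\tr(\mathbf A_vD^2v)}\le F+6\tau$ there.
Lemma \ref{main}, applied with $\lambda'$ on balls of a fixed radius, gives
\[
\norm{v-l}_{C^{1,\alpha_*}(B_{5/8})}\le C\bigl(\norm{u-l}_{L^\infty(B_1)}+F+\tau\bigr),
\]
where $\alpha_*$ and $C$ depend only on $d$ and $\lambda$.
Letting $\tau\to0$, we obtain \eqref{est}.
Rescaling to other balls shows that $u\in C^{1,\alpha_*}_{\rm loc}(B_1)$.
Theorem \ref{thm2} and Lemma \ref{fixed} are proved.
\qed

\section{Proof of Theorem \ref{thm1}: General case}\label{sec4}
Condition \eqref{hyp} is invariant under dilations and under multiplication of $u$ by nonzero constants, but not under the subtraction of affine functions.
For this reason we keep the affine part in the next lemma, and we allow its slope to be arbitrary.

\begin{lemma}\label{improve}
There are $\rho,\delta,\alpha_0\in(0,1)$, depending only on $d$ and $\lambda$, with the following property.
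Let $u\in W^{2,d}_{\rm loc}(B_1)$ solve $\tr(\mathbf AD^2u)=f$ in $B_1$, where $\mathbf A$ satisfies \eqref{ellip}.
Suppose that
\[
\norm{u-l}_{L^\infty(B_1)}\le1,\qquad\norm f_{L^d(B_1)}\le\delta,\qquad\fint_{B_1}\dev_{\mathbf G}(\mathbf A,Du)\le2\delta
\]
for some affine function $l$ and some constant symmetric matrix $\mathbf G$ satisfying \eqref{ellip}.
Then there is an affine function $l'$ such that $\norm{u-l'}_{L^\infty(B_\rho)}\le\rho^{1+\alpha_0}$.
\end{lemma}

\begin{proof}
Consider any sequence $(u_j,\mathbf A_j,f_j,l_j,\mathbf G_j)$ satisfying the hypotheses with $\delta=\delta_j\to0$.
The functions $v_j=u_j-l_j$ satisfy $\abs{v_j}\le1$ and $\tr(\mathbf A_jD^2v_j)=f_j$.
By the Krylov--Safonov estimate \cite[Corollary 9.24]{GT}, a subsequence converges locally uniformly to a function $v$ with $\abs v\le1$.
We may also assume that $\mathbf G_j\to\mathbf G$.

We claim that there is an affine function $l_*$ such that
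\begin{equation}\label{limit}
\norm{v-l_*}_{L^\infty(B_r)}\le C_3r^{1+\alpha_*}\quad\text{for }0<r\le\tfrac12 ,
\end{equation}
where $\alpha_*$ and $C_3$ depend only on $d$ and $\lambda$.
Granting this, take $\alpha_0=\alpha_*/2$ and fix $\rho\le\frac12$ with $C_3\rho^{\alpha_0}\le\frac12$.
Then the conclusion of the lemma holds for large $j$ in the subsequence, with $l'=l_j+l_*$.
The lemma follows by contradiction.

To prove \eqref{limit}, we substitute $x=\mathbf G^{1/2}y$.
This replaces $\mathbf A_j$ by $\mathbf G^{-1/2}\mathbf A_j\mathbf G^{-1/2}$, and likewise $\mathbf G_j$, and it increases $\dev$ by a factor of at most $1/\lambda$.
We may thus assume that $\mathbf G_j\to\mathbf I$, that $\mathbf A_j$ satisfies \eqref{ellip} with $\lambda^2$ in place of $\lambda$, and that the domain contains $B_{\sqrt\lambda}$.
Let $p_j=Dl_j$. Passing to a further subsequence, we have one of two cases:
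\[
\text{(i)}\ \ p_j\to p,\qquad\qquad\text{(ii)}\ \ \abs{p_j}\to\infty\ \text{ and }\ p_j/\abs{p_j}\to e_0 .
\]
We show that $v+p\cdot y$ satisfies the hypotheses of Theorem \ref{thm2} in case (i), and that $v$ satisfies those of Lemma \ref{fixed} in case (ii), with $F=0$ and with $\lambda^4$ in place of $\lambda$.
In either case \eqref{limit} then follows from \eqref{est}; in case (i) we take $l=p\cdot y$.

Let $\psi\in C^2$, and suppose that $v-\psi$ has a local minimum at $y^o$, which we may assume to be strict.
In case (i), assume that $p+D\psi(y^o)\ne0$, and let $e$ be the direction of this vector.
In case (ii), let $e=e_0$.
Suppose, for a contradiction, that
\begin{equation}\label{contra}
\mathcal M^-_{\lambda^4}(e,D^2\psi(y^o))>0 .
\end{equation}
If $\mathbf A$ satisfies \eqref{ellip} with $\lambda^2$ and $\dev_{\mathbf I}(\mathbf A,e)=0$, then a positive multiple of $\mathbf A$ belongs to $\mathfrak A_{\lambda^4}(e)$, so that $\tr(\mathbf AD^2\psi(y^o))>0$.
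The function $\dev_{\mathbf G'}(\mathbf A,p')$ is continuous in $(\mathbf G',\mathbf A,p')$ for $p'\ne0$, and it is homogeneous of degree zero in $p'$.
By compactness, there is $\sigma>0$ such that $\tr(\mathbf AD^2\psi(y))\ge0$ whenever $\mathbf A$ satisfies \eqref{ellip} with $\lambda^2$, $p'\neq0$, and
\[
\abs{y-y^o}\le\sigma,\quad\abs{\mathbf G'-\mathbf I}\le\sigma,\quad\Bigl|\frac{p'}{\abs{p'}}-e\Bigr|\le\sigma,\quad\dev_{\mathbf G'}(\mathbf A,p')\le\sigma .
\]

Let $z_j=\psi-v_j$, so that $Du_j=p_j+D\psi-Dz_j$.
Choose $s\in(0,\sigma)$ so small that $y^o$ is the strict maximum point of $\psi-v$ on $\overline B_s(y^o)$, and that the following holds for all large $j$: at every point of $B_s(y^o)$ where $\abs{Dz_j}\le s$, the vector $Du_j$ is nonzero and its direction is within $\sigma$ of $e$.
Let $E_j=\{\dev_{\mathbf G_j}(\mathbf A_j,Du_j)>\sigma\}$. By Chebyshev's inequality, $\abs{E_j}\to0$.
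If $N$ is a bound for $\abs{\tr(\mathbf A_jD^2\psi)}$, then for large $j$,
\[
\tr(\mathbf A_jD^2z_j)+\frac Ns\abs{Dz_j}\ge-\abs{f_j}-N1_{E_j}\quad\text{a.e.\ in }B_s(y^o).
\]
The second term on the left is a drift term with a bounded coefficient, and the right-hand side tends to zero in $L^d$.
Aleksandrov's maximum principle \cite[Theorem 9.1]{GT} gives
\[
z_j(y^o)\le\max_{\partial B_s(y^o)}z_j+o(1).
\]
In the limit, this contradicts the strictness of the maximum.
Thus \eqref{contra} is false.
The inequality for $\mathcal M^+_{\lambda^4}$ follows by changing the sign of $u_j$.
\end{proof}

\subsection*{Conclusion}
Assume first that $\vec b=0$ and $c=0$.
Let $B_R(x)\Subset\Omega$ with $R\le r_0$, and put
\[
M=\norm u_{L^\infty(B_R(x))}+C(d)\,\delta^{-1}R^{2-d/q}\norm f_{L^q(B_R(x))},
\]
which we may assume to be positive.
We construct affine functions $l_j$, with $l_0=0$, such that
\begin{equation}\label{iter}
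\norm{u-l_j}_{L^\infty(B_{\rho^jR}(x))}\le M\rho^{j(1+\alpha)},\qquad j=0,1,2,\dots.
\end{equation}
Given $l_j$, consider the function $u(x+\rho^jR\,\cdot)/(M\rho^{j(1+\alpha)})$.
Since $1+\alpha\le2-d/q$, H\"older's inequality shows that the right-hand side of its equation has $L^d(B_1)$ norm at most $\delta$.
By \eqref{hyp}, the other hypotheses of Lemma \ref{improve} hold as well.
As $\alpha\le\alpha_0$, that lemma provides $l_{j+1}$.

Estimate \eqref{iter} holds at every point $x$.
By the characterization of $C^{1,\alpha}$ through approximation by affine functions, $u\in C^{1,\alpha}_{\rm loc}(\Omega)$, and the estimate in Theorem \ref{thm1} follows.

In the general case, $u$ solves $\tr(\mathbf AD^2u)=\tilde f$, where $\tilde f=f-\vec b\cdot Du-cu$.
Since $Du\in L^m_{\rm loc}$ for all finite $m$, we have $\tilde f\in L^{q'}_{\rm loc}$ for every $q'\in(d,q)$.
The constant $\delta$ does not depend on the integrability exponent, so the case already treated shows that $u\in C^1_{\rm loc}(\Omega)$.
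Hence $\tilde f\in L^q_{\rm loc}$ and $u\in C^{1,\alpha}_{\rm loc}(\Omega)$.
For every ball $B_s(x)\subset B_{2r}(x^o)$, we obtain
\[
s^{1+\alpha}[Du]_{\alpha;B_{s/2}(x)}\le C\left(s\norm{Du}_{L^\infty(B_s(x))}+\norm u_{L^\infty(B_s(x))}+s^{2-d/q}\norm f_{L^q(B_s(x))}\right).
\]
The first term on the right is absorbed by the interpolation inequality for interior seminorms, as in Section \ref{sec2}.
This finishes the proof of Theorem \ref{thm1}.
\qed

\begin{thebibliography}{99}

\bibitem{AHP17}
\'A. Arroyo, J. Heino, M. Parviainen,
\textit{Tug-of-war games with varying probabilities and the normalized $p(x)$-Laplacian}.
Commun. Pure Appl. Anal. \textbf{16} (2017), 915--944.

\bibitem{ALPR20}
\'A. Arroyo, H. Luiro, M. Parviainen, E. Ruosteenoja,
\textit{Asymptotic Lipschitz regularity for tug-of-war games with varying probabilities}.
Potential Anal. \textbf{53} (2020), 565--589.

\bibitem{APR17}
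A. Attouchi, M. Parviainen, E. Ruosteenoja,
\textit{$C^{1,\alpha}$ regularity for the normalized $p$-Poisson problem}.
J. Math. Pures Appl. \textbf{108} (2017), 553--591.

\bibitem{Caf89}
L. A. Caffarelli,
\textit{Interior a priori estimates for solutions of fully nonlinear equations}.
Ann. of Math. \textbf{130} (1989), 189--213.

\bibitem{CC95}
L. A. Caffarelli, X. Cabr\'e,
\textit{Fully nonlinear elliptic equations}.
Amer. Math. Soc., Providence, RI, 1995.

\bibitem{CDK25}
J. Choi, H. Dong, S. Kim,
\textit{Refined regularity at critical points for linear elliptic equations}.
arXiv preprint, 2025.

\bibitem{Cor56}
H. O. Cordes,
\textit{\"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen}.
Math. Ann. \textbf{131} (1956), 278--312.

\bibitem{DK17}
H. Dong, S. Kim,
\textit{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}.
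Comm. Partial Differential Equations \textbf{42} (2017), 417--435.

\bibitem{DKr10}
H. Dong, N. V. Krylov,
\textit{Second-order elliptic and parabolic equations with $B(\bR^2,VMO)$ coefficients}.
Trans. Amer. Math. Soc. \textbf{362} (2010), 6477--6494.

\bibitem{DPZZ20}
H. Dong, F. Peng, Y. R.-Y. Zhang, Y. Zhou,
\textit{Hessian estimates for equations involving $p$-Laplacian via a fundamental inequality}.
Adv. Math. \textbf{370} (2020), 107212.

\bibitem{GT}
D. Gilbarg, N. S. Trudinger,
\textit{Elliptic partial differential equations of second order}.
Reprint of the 1998 edition, Springer, Berlin, 2001.

\bibitem{GW82}
M. Gr\"uter, K.-O. Widman,
\textit{The Green function for uniformly elliptic equations}.
Manuscripta Math. \textbf{37} (1982), 303--342.

\bibitem{HW75}
S. Hildebrandt, K.-O. Widman,
\textit{Some regularity results for quasilinear elliptic systems of second order}.
Math. Z. \textbf{142} (1975), 67--86.

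\bibitem{IM89}
T. Iwaniec, J. J. Manfredi,
\textit{Regularity of $p$-harmonic functions on the plane}.
Rev. Mat. Iberoamericana \textbf{5} (1989), 1--19.

\bibitem{JW26}
W. Jiang, J. Wang,
\textit{Geometric sets of elliptic equations with Dini coefficients}.
arXiv:2609.17224.

\bibitem{JS17}
T. Jin, L. Silvestre,
\textit{H\"older gradient estimates for parabolic homogeneous $p$-Laplacian equations}.
J. Math. Pures Appl. \textbf{108} (2017), 63--87.

\bibitem{KK07}
D. Kim, N. V. Krylov,
\textit{Elliptic differential equations with coefficients measurable with respect to one variable and VMO with respect to the others}.
SIAM J. Math. Anal. \textbf{39} (2007), 489--506.

\bibitem{MWZ26}
D. Ma, P. Wang, H. Zhu,
\textit{The $C^{p'}$-regularity conjecture and the strict H\"older exponent gap}.
arXiv:2612.14421.

\bibitem{Mor38}
C. B. Morrey, Jr.,
\textit{On the solutions of quasi-linear elliptic partial differential equations}.
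Trans. Amer. Math. Soc. \textbf{43} (1938), 126--166.

\bibitem{Nir53}
L. Nirenberg,
\textit{On nonlinear elliptic partial differential equations and H\"older continuity}.
Comm. Pure Appl. Math. \textbf{6} (1953), 103--156.

\bibitem{Saf87}
M. V. Safonov,
\textit{Unimprovability of estimates of H\"older constants for solutions of linear elliptic equations with measurable coefficients}.
Mat. Sb. \textbf{132(174)} (1987), 275--288.

\bibitem{Sar22}
S. Sarsa,
\textit{Note on an elementary inequality and its application to the regularity of $p$-harmonic functions}.
Ann. Fenn. Math. \textbf{47} (2022), 139--153.

\bibitem{Ser71}
J. Serrin,
\textit{Gradient estimates for solutions of nonlinear elliptic and parabolic equations}.
Contributions to nonlinear functional analysis, Academic Press, New York, 1971, 565--601.

\bibitem{Sil22}
J. Siltakoski,
\textit{H\"older gradient regularity for the inhomogeneous normalized $p(x)$-Laplace equation}.
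J. Math. Anal. Appl. \textbf{513} (2022), 126187.

\bibitem{Tei14}
E. V. Teixeira,
\textit{Regularity for quasilinear equations on degenerate singular sets}.
Math. Ann. \textbf{358} (2014), 241--256.

\bibitem{Uhl77}
K. Uhlenbeck,
\textit{Regularity for a class of non-linear elliptic systems}.
Acta Math. \textbf{138} (1977), 219--240.

\bibitem{Ura68}
N. N. Ural'tseva,
\textit{Degenerate quasilinear elliptic systems}.
Zap. Nau\v{c}n. Sem. LOMI \textbf{7} (1968), 184--222.

\end{thebibliography}

\end{document}
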